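\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\Harm}{\mathcal H}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Combinatorial Cost Sharing via Random Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Potential Mechanism of Dobzinski and Ovadia is a dominant strategy mechanism for sharing the cost of several services among $n$ players. Their main theorem says that it always covers the cost, is approximately efficient for subadditive costs, and is $\Harm_n$-budget-balanced in three settings with submodular costs.

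We give a short, self-contained proof of this theorem. Following Casajus, we view the potential as the expected cost of serving the cycles of a random permutation separately. Every estimate on the potential can be read off from this description, and budget balance reduces to a union bound. The proof also gives more: the approximation ratio for subadditive costs improves from $2\Harm_n$ to the tight $\Harm_n$, and budget balance for two players needs only subadditivity.
\end{abstract}

\section{Introduction}

A provider offers several services, such as a pool and a gym, to a group of players. The cost depends on who may use what, and only the players know how much each combination of services is worth to them. The provider wants a truthful mechanism that allocates the services efficiently and collects enough to cover the cost, but not much more.

For a single service this is a classic problem. Moulin and Shenker \cite{MS01} studied it for submodular costs, and Roughgarden and Sundararajan \cite{RS09} proposed measuring efficiency by the \emph{social cost}: the cost incurred plus the value left unserved. Dobzinski and Ovadia \cite{DO17} introduced the version with many services. This paper gives a simpler proof of their main theorem.

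\subsection*{The Potential Mechanism}

The VCG mechanism maximizes total value minus cost, and may collect no money at all. The Potential Mechanism of \cite{DO17} runs VCG with the cost $C$ replaced by its Hart--Mas-Colell potential $P$ \cite{HM89}. The players' marginal contributions to $P$ add up to $C$, which is what makes the payments cover the cost. (As noted in \cite{DO17}, the case of an excludable public good appears earlier in \cite{BD14}.)

Let $\Harm_n=1+\frac12+\cdots+\frac1n$. Theorem 4.1 of \cite{DO17} gives an approximation ratio of $2\Harm_n$ for subadditive costs and of $\Harm_n$ for XOS costs. It also gives $\Harm_n$-budget-balance for submodular costs in three settings: supermodular valuations, symmetric valuations and costs, and two players. Birmpas, Markakis and Sch\"afer \cite{BMS22} later obtained guarantees for other mechanisms. We know of no proof of the theorem besides the original one.

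\subsection*{The Main Result}

We prove the following statement, which contains that theorem.

\vspace{0.1in}\noindent\textbf{Theorem: }The Potential Mechanism is strategyproof and covers the cost. For every subadditive cost function it is an $\Harm_n$-approximation to the social cost. It is $\Harm_n$-budget-balanced in each of the following settings:
\begin{itemize}
\item A submodular cost function and supermodular valuations.
\item A submodular, player-wise symmetric cost function and symmetric valuations.
\item A subadditive cost function and two players with arbitrary valuations.
\end{itemize}

\noindent The proof has two ingredients.

\paragraph{Random Cycles.} Split the players into the cycles of a random permutation, and serve each cycle separately. The expected total cost is the potential. There are $\Harm_n$ cycles on average, so $P\le\Harm_n\cdot C$. Splitting never lowers a subadditive cost, so $P\ge C$. In \cite{DO17} the formula for $P$ is verified by a calculation with binomial coefficients, and $P$ is bounded from below one coalition size at a time, with one sampling argument for XOS costs and another, which loses a factor of $2$, for subadditive costs. None of these steps is needed here.

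The description of the potential by a random partition is due to Casajus \cite{Cas14}; see also \cite{CFH24}. We reprove it in a few lines. Our contribution is to apply it to the mechanism.

\paragraph{A Union Bound.} The \emph{regret} of an allocation is the amount by which it falls short of maximizing the mechanism's objective. A player's utility is the least regret of an allocation that excludes him. Budget balance follows once we know that the regret of an intersection is at most the sum of the regrets, and this holds for any nonnegative submodular function. This one inequality replaces Claims 4.6--4.9 of \cite{DO17} and the modified tie-breaking rule used there.

This step streamlines the uncrossing argument of \cite{DO17}, from which we take both the intersections and the use of initial segments in the symmetric setting. The principle behind it is older: in a convex game the marginal contributions to the grand coalition add up to at least its worth \cite{Sha71}, which is also why VCG runs no surplus under submodular costs \cite{MS01}. The short derivations of cost recovery and of efficiency from the properties of $P$ follow \cite{DO17}.

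\subsection*{Limitations}

The ratio $\Harm_n$ is tight for this mechanism. Also, submodularity cannot be weakened to subadditivity in the first two settings: with a single service and an XOS cost, the mechanism may overcharge by a factor of $\Theta(n)$. This answers a question raised in \cite{DO17}. Both facts are shown in Section \ref{sec:limits}, which the proof of the main result does not use.

\section{Preliminaries}

The players are $N=\{1,\ldots,n\}$. Player $i$ may receive any subset of a finite set $M_i$ of services. The sets $M_i$ are disjoint, and an \emph{allocation} is a subset $S$ of $M=\bigcup_iM_i$. We write
\[
S_i=S\cap M_i,\qquad S_I=\bigcup_{i\in I}S_i\quad(I\subseteq N),\qquad S_{-i}=S\setminus M_i .
\]
There is a public cost function $C:2^M\to\mathbb R^+$, and player $i$ has a private valuation $v_i:2^{M_i}\to\mathbb R^+$. As in \cite{DO17}, these functions are monotone and vanish on $\emptyset$. Let $v(S)=\sum_iv_i(S_i)$. In \emph{simple cost sharing} every $M_i$ is a singleton, and an allocation is just a set of players.

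\paragraph{Incentives.} A mechanism maps reported valuations to an allocation $A$ and payments $p_1,\ldots,p_n$, giving player $i$ utility $v_i(A_i)-p_i$. It is \emph{strategyproof} if a truthful report maximizes this utility whatever the others report. It is \emph{individually rational} if always $p_i\le v_i(A_i)$, and has \emph{no positive transfers} if always $p_i\ge0$.

\paragraph{Budget Balance.} A mechanism \emph{covers the cost} if always $\sum_ip_i\ge C(A)$. It is \emph{$\beta$-budget-balanced} if always $C(A)\le\sum_ip_i\le\beta\cdot C(A)$.

\paragraph{Efficiency.} The welfare of $S$ is $SW(S)=v(S)-C(S)$ and its social cost is $\pi(S)=v(M)-SW(S)$. Let $OPT$ minimize $\pi$. A mechanism is a \emph{$\rho$-approximation} if always $\pi(A)\le\rho\cdot\pi(OPT)$.

\subsubsection*{Classes of Functions}

A set function $f$ is \emph{subadditive} if $f(S\cup T)\le f(S)+f(T)$ for all $S,T$. It is \emph{submodular} if $f(S\cup T)+f(S\cap T)\le f(S)+f(T)$ for all $S,T$, and \emph{supermodular} if $-f$ is submodular. It is \emph{XOS} if it is a maximum of nonnegative additive functions. Submodular and XOS cost functions are subadditive. A valuation is \emph{symmetric} if it depends only on the size of the bundle, and $C$ is \emph{player-wise symmetric} if $C(S)$ depends only on $(|S_1|,\ldots,|S_n|)$.

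\section{The Potential Function and Random Cycles}

\begin{definition}[\cite{HM89,DO17}]
A \emph{potential} of $C$ is a function $P$ on allocations such that $P(\emptyset)=0$ and, for every $S$,
\begin{equation}\label{eq:def}
\sum_{i\in N}\left[P(S)-P(S_{-i})\right]=C(S).
\end{equation}
\end{definition}

Let $\Pi$ be the partition of $N$ into the cycles of a uniformly random permutation. A nonempty set $I$ can be arranged in a cycle in $(|I|-1)!$ ways, so
\begin{equation}\label{eq:prob}
\Pr[I\in\Pi]=\frac{(|I|-1)!\,(n-|I|)!}{n!}.
\end{equation}
Summing over the sets of size $k$ gives $1/k$, and hence $\E|\Pi|=\Harm_n$.

\begin{proposition}[after Casajus \cite{Cas14}]\label{prop:cycles}
Every cost function $C$ has exactly one potential, namely
\begin{equation}\label{eq:cycles}
P(S)=\E\Big[\sum_{I\in\Pi}C(S_I)\Big].
\end{equation}
\end{proposition}
\begin{proof}
If $S$ serves $k\ge1$ players, then (\ref{eq:def}) expresses $k\cdot P(S)$ through $C(S)$ and the potentials of allocations that serve $k-1$ players. Uniqueness follows by induction.

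Now define $P$ by (\ref{eq:cycles}), so that $P(\emptyset)=0$. Removing player $i$ affects only the cycle $J$ that contains him:
\[
P(S)-P(S_{-i})=\E\left[C(S_J)-C(S_{J\setminus\{i\}})\right].
\]
Line up the players in a uniformly random order. The probability that a given set $I\ni i$ consists exactly of $i$ and his predecessors is again (\ref{eq:prob}), so $J$ is distributed like $i$ together with his predecessors. Thus $P(S)-P(S_{-i})$ is the expected increase in cost caused by $S_i$ when the bundles are handed out in random order. In every order the $n$ increases add up to $C(S)$, which proves (\ref{eq:def}).
\end{proof}

\begin{corollary}\label{cor:P}
The potential has the following properties.
\begin{enumerate}
\item $P(S)\le\Harm_n\cdot C(S)$ for every $S$.
\item If $C$ is subadditive, then $P(S)\ge C(S)$ for every $S$.
\item $P$ is monotone. If $C$ is subadditive, submodular or player-wise symmetric, then so is $P$.
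\end{enumerate}
\end{corollary}
\begin{proof}
The sum in (\ref{eq:cycles}) has $\Harm_n$ terms on average, each at most $C(S)$. If $C$ is subadditive, the sum is always at least $C(S)$. Finally, each property in the last item passes from $C$ to the functions $S\mapsto C(S_I)$, and $P$ is a nonnegative combination of these.
\end{proof}

\section{The Main Result: Analysis of the Mechanism}

Define
\[
F(S)=v(S)-P(S),\qquad W=\max_SF(S),\qquad W_{-i}=\max_{S:\,S_i=\emptyset}F(S).
\]
The \emph{Potential Mechanism} selects an allocation $A$ with $F(A)=W$, breaking ties arbitrarily, and charges the VCG payments
\begin{equation}\label{eq:pay}
p_i=W_{-i}-\Big[\sum_{j\ne i}v_j(A_j)-P(A)\Big].
\end{equation}
The utility of a truthful player $i$ is therefore
\[
u_i=v_i(A_i)-p_i=W-W_{-i}.
\]

\begin{theorem}\label{thm:main}
For every cost function, the Potential Mechanism is strategyproof and individually rational, has no positive transfers, and covers the cost. In addition:
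\begin{enumerate}
\item If $C$ is subadditive (in particular, XOS or submodular), the mechanism is an $\Harm_n$-approximation to the social cost.
\item The mechanism is $\Harm_n$-budget-balanced in each of the following settings:
\begin{enumerate}
\item $C$ is submodular and the valuations are supermodular.
\item $C$ is submodular and player-wise symmetric, and the valuations are symmetric.
\item $C$ is subadditive and $n=2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The theorem is the combination of the three lemmas below.

\subsection*{Incentives, Cost Recovery and Efficiency}

\begin{lemma}\label{lem:basic}
The mechanism is strategyproof and individually rational, has no positive transfers, and covers the cost.
\end{lemma}
\begin{proof}
The number $W_{-i}$ does not depend on the report of player $i$. If a misreport leads to the allocation $S$, then by (\ref{eq:pay}) his utility is $F(S)-W_{-i}\le W-W_{-i}=u_i$. Also $u_i\ge0$, since $W\ge W_{-i}$. Substituting $W_{-i}\ge F(A_{-i})$ in (\ref{eq:pay}) gives
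\[
p_i\ge P(A)-P(A_{-i}).
\]
These lower bounds are nonnegative because $P$ is monotone, and they add up to $C(A)$ by (\ref{eq:def}).
\end{proof}

\begin{lemma}\label{lem:eff}
If $C$ is subadditive, then $SW(OPT)-SW(A)\le(\Harm_n-1)\cdot C(OPT)$ and $\pi(A)\le\Harm_n\cdot\pi(OPT)$.
\end{lemma}
\begin{proof}
By the two bounds of Corollary \ref{cor:P} and the choice of $A$,
\[
SW(A)\ge F(A)\ge F(OPT)\ge SW(OPT)-(\Harm_n-1)\cdot C(OPT).
\]
Subtracting from $v(M)$ and using $C(OPT)\le\pi(OPT)$ gives the second statement.
\end{proof}

\subsection*{Budget Balance}

\begin{lemma}\label{lem:bb}
In settings (a), (b) and (c) we have $\sum_ip_i\le\Harm_n\cdot C(A)$.
\end{lemma}

The lemma follows from a lower bound on what the players keep for themselves.

\begin{claim}\label{claim:union}
In settings (a), (b) and (c) we have $\sum_iu_i\ge W$.
\end{claim}

\begin{proof}(of Lemma \ref{lem:bb})
$\sum_ip_i=v(A)-\sum_iu_i\le v(A)-W=P(A)\le\Harm_n\cdot C(A)$.
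\end{proof}

\begin{proof}(of Claim \ref{claim:union})
Let $R(S)=W-F(S)\ge0$ be the regret of $S$. For each $i$, let $B^i$ be any allocation with $B^i_i=\emptyset$ and $F(B^i)=W_{-i}$. Then $R(B^i)=u_i$. Since $B^1\cap\cdots\cap B^n=\emptyset$ and $R(\emptyset)=W$, the claim is the union bound
\[
R(B^1\cap\cdots\cap B^n)\le R(B^1)+\cdots+R(B^n).
\]

In setting (a), $R=W-v+P$ is submodular by Corollary \ref{cor:P}. Hence
\begin{equation}\label{eq:union}
R(S\cap T)\le R(S)+R(T)-R(S\cup T)\le R(S)+R(T),
\end{equation}
and we apply this $n-1$ times.

In setting (b), order each $M_j$, and call $S$ \emph{sorted} if every $S_j$ is an initial segment of $M_j$. Since $F$ depends only on the sizes of the bundles, we may choose every $B^i$ to be sorted. If $S$ and $T$ are sorted, then so is $S\cap T$. Moreover $S_j$ and $T_j$ are nested for every $j$, so $v(S\cap T)+v(S\cup T)=v(S)+v(T)$. As $P$ is submodular, (\ref{eq:union}) holds for sorted allocations, and we finish as before.

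In setting (c), $B^1\subseteq M_2$ and $B^2\subseteq M_1$, so $v(B^1\cup B^2)=v(B^1)+v(B^2)$. As $P$ is subadditive, $W_{-1}+W_{-2}\le F(B^1\cup B^2)\le W$, that is, $u_1+u_2\ge W$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Limitations of the Guarantees}\label{sec:limits}

Both examples in this section are instances of simple cost sharing. First consider the excludable public good, where every nonempty set costs $1$. The function $S\mapsto\Harm_{|S|}$ satisfies (\ref{eq:def}), so it is the potential. With the standard values $v_i=(1-\varepsilon)/i$ the mechanism serves nobody, at social cost $(1-\varepsilon)\Harm_n$, while serving everybody has social cost $1$. The ratio in Lemma \ref{lem:eff} is therefore tight. Comparing with (\ref{eq:cycles}), we also learn that $\Harm_{|S|}$ cycles meet a given set $S$ on average.

In simple cost sharing the valuations are always supermodular and symmetric, and the cost is always player-wise symmetric. So the next proposition shows that subadditivity is not enough in settings (a) and (b).

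\begin{proposition}
The Potential Mechanism is $n$-budget-balanced for every subadditive cost function. For every even $n$ there is an instance of simple cost sharing with an XOS cost function in which $C(A)=1$ and $\sum_ip_i\ge n/8$.
\end{proposition}
\begin{proof}
Let $C$ be subadditive and let $B^i$ be as above. Then $W\ge F(B^i\cup A_i)\ge W_{-i}+v_i(A_i)-P(A_i)$, so $p_i\le P(A_i)=C(A_i)\le C(A)$. This gives the upper bound.

For the lower bound, let $n=2k$, split the players into $K=\{1,\ldots,k\}$ and $Z=\{1',\ldots,k'\}$, and let
\[
C(S)=\max\left\{|S\cap Z|,\ |S\cap\{1,1'\}|,\ \ldots,\ |S\cap\{k,k'\}|\right\}.
\]
Each player in $Z$ has value $1/4$. Each player in $K$ has value $L>P(N)$, so $K\subseteq A$. For $i\in K$ let $K^i=(K\setminus\{i\})\cup\{i'\}$. All nonempty subsets of $K$ or of $K^i$ cost $1$, so $P(K)=P(K^i)=\Harm_k$.

We show that $A=K$ by checking that $P(K\cup Y)>\Harm_k+m/4$ for every $Y\subseteq Z$ of size $m\ge1$. If $Y=\{i'\}$, then $i$ and $i'$ share a cycle with probability $1/2$, so $P(K\cup Y)=\Harm_{k+1}+1/2$. If $m\ge2$, the cycles that meet $Y$ contribute at least $m$ to (\ref{eq:cycles}), and each cycle that meets $K$ but not $Y$ contributes $1$. Since $\Harm_m\le(m+1)/2\le3m/4$,
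\[
P(K\cup Y)\ge m+\Harm_{k+m}-\Harm_m>\Harm_k+m/4 .
\]
Thus $A=K$ and $C(A)=1$. Every $i\in K$ pays $p_i=W_{-i}-W+L\ge F(K^i)-F(K)+L=1/4$, for a total of at least $n/8$.
\end{proof}

\end{document}
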